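# On the number of real cusps of a plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real plane curve of even degree $d$ with simple singularities has at most $\frac13(d^2-3d+5)$ real cusps. In degrees $10$ and $12$, this is fewer than the number of cusps of known complex curves. If all real cusps have the same sign, their number is less than $\frac7{24}d^2$, which is asymptotically below the known complex examples.

## 1. Introduction

The maximal number $\kappa(d)$ of ordinary cusps of a complex plane curve of degree $d$ has been studied since the work of S. Lefschetz and O. Zariski, and it is known for small $d$ only. (All curves in this paper are reduced and have only simple, *i.e.*, ADE, singularities.) Asymptotically, one has
$$
\frac{283}{960}\le\limsup_{d\to\infty}\frac{\kappa(d)}{d^2}\le\frac{125+\sqrt{73}}{432}.
$$
The lower bound, see [CPS], refines a construction of A. Hirano [H], and the upper bound is due to A. Langer [La]. We refer to [GS] for a survey.

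In this paper, we study the maximal number $\kappa_{\mathbb R}(d)$ of *real* cusps of a *real* curve of degree $d$. The first question is whether reality is a restriction at all.

**1.1. Problem.** *For which degrees $d$ does one have $\kappa_{\mathbb R}(d)=\kappa(d)$?*

The known facts include the following (see [GS]):

- equality holds for $d\le5$;
- $\kappa_{\mathbb R}(6)=7$, whereas $\kappa(6)=9$; this was proved by I. Itenberg and E. Shustin [IS], using the moduli space of real $K3$-surfaces;
- patchworking gives $\kappa_{\mathbb R}(d)\ge\frac14d^2+O(d)$.

To my knowledge, six is the only degree in which a strict inequality has been published, and no published bound on $\kappa_{\mathbb R}(d)$ for $d>6$ improves on the complex ones. Our main result is a bound in all even degrees.

**1.2. Theorem.** *Let $B\subset\mathbb P^2$ be a real curve of even degree $d\ge4$ with $c$ real ordinary cusps, $n$ nodes (real or not), and possibly other simple singularities. Then*
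$$
3c+n\le d^2-3d+5 .
$$

There are complex curves of degree $10$ with $26$ cusps and of degree $12$ with $39$ cusps, see [H], [CPS]. One obtains the former as the pull-back of a five-cuspidal quintic under the squaring map ramified at three inflectional tangents. The latter is the pull-back of a three-cuspidal quartic under the cubing map ramified at the bitangent and two tangents. Thus, Theorem 1.2 settles Problem 1.1 in these two degrees.

**1.3. Corollary.** *One has $\kappa_{\mathbb R}(10)\le25<\kappa(10)$ and $\kappa_{\mathbb R}(12)\le37<\kappa(12)$.* ∎

**1.4. Remark.** The bound on $c$ given by Theorem 1.2 is sharp for $d=4$ and $6$. In particular, we obtain a proof of the restriction of [IS] that does not use moduli spaces. For all even $d$ from $10$ to $22$, the bound is stronger than that of [La]:

| $d$ | 10 | 12 | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|---|---|
| Theorem 1.2 | 25 | 37 | 53 | 71 | 91 | 115 | 141 |
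| Langer's bound | 27 | 40 | 55 | 73 | 93 | 116 | 142 |

Let $f=0$ be a real equation of $B$. Since $d$ is even, the sign of $f$ is well defined on $\mathbb P^2_{\mathbb R}$. At a real cusp, one has $f=\pm(x^3-y^2)$ in suitable real local coordinates, and we call the cusp *positive* or *negative* accordingly. In other words, the sign of a cusp is the sign of $f$ between its two half-branches. Denote by $c_+$ and $c_-$ the numbers of positive and negative cusps, so that $c=c_++c_-$. Replacing $f$ with $-f$ interchanges the two numbers.

**1.5. Theorem.** *Under the hypotheses of Theorem 1.2, one has*
$$
3c_++2c_-+n\le\tfrac18(7d^2-10d).
$$
*In particular, if all real cusps have the same sign, then $c\le\frac1{24}(7d^2-10d)$.*

**1.6. Remark.** Since $\frac7{24}=\frac{280}{960}<\frac{283}{960}$, real cusps of a single sign cannot reach the density of complex cusps. When both signs are allowed, our bounds are asymptotically weaker than Langer's, and we do not settle Problem 1.1 for large $d$. Nor do we claim that the bounds $25$ and $37$ are attained.

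**1.7. Contents of the paper.** In §2, we estimate the ranks of two eigenlattices in the homology of the double plane ramified at $B$. The estimates involve a ternary code, which is studied in §3. Theorems 1.2 and 1.5 are proved in §4.

The technique of counting real cusps by the $3$-torsion that they create in an eigenlattice, with the correction term controlled by a generic line, is due to A. Degtyarev [D], who applied it to curves on the ellipsoid; see also [DE]. The additional ingredients here are the separate treatment of the two signs and the lower bound on the weights of the code. For the codes of cusps on surfaces in $\mathbb P^3$, see W. Barth and S. Rams [BR].

## 2. The double plane

Throughout the paper, $B=\{f=0\}$ is a curve as in Theorem 1.2, and $d=2k$ with $k\ge2$.

**2.1.** Let $X$ be the minimal resolution of the double plane $u^2=f$. Let $\pi\colon X\to\mathbb P^2$ be the projection and $h$ the class of the pull-back of a line. Since the singularities are simple, $X$ is deformation equivalent to a double plane with a nonsingular branch curve of the same degree, and $K_X=(k-3)h$, see [BHPV]. Hence, $X$ is simply connected, and
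$$
b:=b_2(X)=4k^2-6k+4,\qquad p:=p_g(X)=\tfrac12(k-1)(k-2).
$$
The group $L=H_2(X;\mathbb Z)=H^2(X;\mathbb Z)$ is a unimodular lattice of positive inertia index $2p+1$, and $\operatorname{Pic}X$ is a primitive sublattice of $L$.

Denote by $\tau$ the deck translation $u\mapsto-u$, and by $\sigma$ the real structure on $X$ given by the complex conjugation of all coordinates, including $u$. These two involutions commute and preserve the orientation of $X$. Put
$$
\Lambda_\pm=\{x\in L\mid \tau_*x=-x,\ \sigma_*x=\pm x\},\qquad r_\pm=\operatorname{rk}\Lambda_\pm .
$$
The sublattices $\Lambda_\pm$ are primitive in $L$.

**2.2. Lemma.** *Each of the lattices $\Lambda_\pm$ has determinant prime to $3$ and positive inertia index $p$.*

*Proof.* The unimodular $\mathbb Z[\frac12]$-lattice $L\otimes\mathbb Z[\frac12]$ is the orthogonal sum of the four common eigenmodules of $\tau_*$ and $\sigma_*$. Each summand is therefore unimodular over $\mathbb Z[\frac12]$, which gives the first statement.

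Let $P\subset L\otimes\mathbb R$ be the space of the real parts of holomorphic $2$-forms. It is positive definite of dimension $2p$. Since $X/\tau$ is rational, $\tau$ acts on $P$ as $-1$. The involution induced by $\sigma$ is anti-linear with respect to the complex structure of $P\cong H^{2,0}(X)$, so both its eigenspaces have dimension $p$. The remaining positive direction is spanned by $h$, which is $\tau_*$-invariant. ∎

**2.3.** Number the real cusps of $B$ by $i=1,\dots,c$. Over the $i$-th cusp there are two exceptional curves $a_i$, $b_i$, with $a_i^2=b_i^2=-2$ and $a_i\cdot b_i=1$. They correspond to the two planes that form the tangent cone of the surface $u^2=\pm(x^3-y^2)$, and they are interchanged by $\tau$. Put
$$
v_i=a_i-b_i .
$$
These classes are pairwise orthogonal, $v_i^2=-6$, and $\tau_*v_i=-v_i$.

To find $\sigma_*v_i$, recall that $\sigma$ reverses the orientation of complex curves.

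- At a positive cusp, the two planes are $u=\pm\sqrt{-1}\,y$, and $\sigma$ interchanges them. Hence, $\sigma_*a_i=-b_i$ and $v_i\in\Lambda_+$.
- At a negative cusp, the two planes $u=\pm y$ are real. Hence, $\sigma_*a_i=-a_i$, $\sigma_*b_i=-b_i$, and $v_i\in\Lambda_-$.

**2.4.** Define the *code* of $B$ as the vector space
$$
\mathcal C=\Bigl\{\lambda\in\mathbb F_3^c\Bigm|\sum\lambda_iv_i=0\text{ in }L/3L\Bigr\}.
$$
Let $\mathcal C_+$ and $\mathcal C_-$ be the subspaces of words supported on the positive and on the negative cusps, respectively. Put $\ell_\pm=\dim\mathcal C_\pm$.

**2.5. Proposition.** *The following inequalities hold:*

1. $r_++r_-\le b-1-c-n$;
2. $r_\pm\ge c_\pm+p$;
3. $r_\pm\ge2(c_\pm-\ell_\pm)$.

*Proof.* The class $h$, the $c$ classes $a_i+b_i$, and the classes of the $n$ exceptional curves over the nodes are linearly independent and $\tau_*$-invariant. This gives (1).

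The $c_\pm$ vectors $v_i$ contained in $\Lambda_\pm$ span a negative definite sublattice. Together with Lemma 2.2, this gives (2).

The images of the same vectors in $\Lambda_\pm/3\Lambda_\pm\subset L/3L$ span a subspace of dimension $c_\pm-\ell_\pm$. This subspace is totally isotropic, as all products $v_i\cdot v_j$ are divisible by $3$. By Lemma 2.2, the form on $\Lambda_\pm/3\Lambda_\pm$ is nondegenerate, and (3) follows. ∎

## 3. The code

In this section, we bound the dimension and the weights of the code by restricting to a line.

**3.1.** Let $\lambda\in\mathcal C$ be a word of *weight* $w$, *i.e.*, with $w$ nonzero entries. Lift its entries to $\{0,\pm1\}\subset\mathbb Z$ and put
$$
D_\lambda=\tfrac13\sum\lambda_iv_i\in L .
$$
Since $\operatorname{Pic}X$ is primitive in $L$, the element $D_\lambda$ is a divisor class. One has
$$
D_\lambda\cdot h=0,\qquad D_\lambda^2=-\tfrac23w,\qquad\tau^*D_\lambda=-D_\lambda .
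$$

Let $\Gamma\subset X$ be the pull-back of a line meeting $B$ at $2k$ distinct points. It is a nonsingular curve of genus $k-1$, disjoint from all exceptional curves. Denote by $\rho\colon\Gamma\to\mathbb P^1$ the double covering induced by $\pi$, and put $M_\lambda=\mathcal O_X(D_\lambda)|_\Gamma$.

Each $v_i$ restricts trivially to $\Gamma$. Hence, $M_\lambda^{3}$ is trivial, and $\lambda\mapsto M_\lambda$ is a homomorphism from $\mathcal C$ to the $3$-torsion subgroup $J_3\subset\operatorname{Pic}^0\Gamma$.

**3.2. Lemma.** *For a generic line, the homomorphism $\mathcal C\to J_3$ is injective.*

*Proof.* Let $\lambda\ne0$, and let $X^\circ\subset X$ be the complement of all exceptional curves. The classes of these curves are linearly independent, so $D_\lambda$ is not an integral combination of them. Therefore, the restriction of $\mathcal O_X(D_\lambda)$ to $X^\circ$ has order exactly $3$. It defines a connected unramified cyclic triple covering $Y\to X^\circ$.

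The surface $Y$ is irreducible and dominates $\mathbb P^2$. By Bertini's theorem [J, Théorème 6.3], the pull-back in $Y$ of a generic line is irreducible. This pull-back is the triple covering of $\Gamma$ defined by $M_\lambda$; hence, $M_\lambda$ is nontrivial. Since $\mathcal C$ is finite, a generic line serves all nonzero words at once. ∎

Real lines are Zariski dense in the dual plane. From now on, we fix a *real* line for which Lemma 3.2 holds. Then $\Gamma$ is invariant under $\sigma$.

**3.3. Corollary.** *One has $\ell_\pm\le k-1$.*

*Proof.* The conjugation of divisors, $\Delta\mapsto\sigma(\Delta)$, induces an involution on $J_3$. Under the identification $J_3=H_1(\Gamma;\mathbb F_3)$, this involution is $\sigma_*$. It reverses the intersection form, so both its eigenspaces are isotropic and have dimension at most $k-1$.

By 2.3, the conjugation takes the divisor $a_i-b_i$ to its negative if the cusp is positive, and to itself if the cusp is negative. As $\operatorname{Pic}X$ is torsion free, for $\lambda\in\mathcal C_\pm$ the divisor class conjugate to $D_\lambda$ is $\mp D_\lambda$. Thus, each of the spaces $\mathcal C_\pm$ embeds into one of the two eigenspaces. ∎

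The proof of the next lemma combines two classical inequalities: the bound on the Maroni invariant of a trigonal curve, *cf.* [M], and the bound on $c_2$ of a vector bundle on $\mathbb P^2$ in terms of its splitting type. We give a direct argument.

**3.4. Lemma.** *Each nonzero word $\lambda\in\mathcal C$ has weight $w\ge\frac23k^2$.*

*Proof.* Abbreviate $D=D_\lambda$, $M=M_\lambda$, and $M(j)=M\otimes\rho^*\mathcal O(j)$. Write
$$
\rho_*M=\mathcal O(-\alpha)\oplus\mathcal O(-\beta),\qquad\alpha\le\beta .
$$
Since $\chi(M)=2-k$, one has $\alpha+\beta=k$.

First, we show that $3\alpha\ge k$. The bundle $M(\alpha)$ has a nonzero section $s$, and
$$
s^3\in H^0(\Gamma,\rho^*\mathcal O(3\alpha))=H^0(\mathbb P^1,\mathcal O(3\alpha))\oplus u\cdot H^0(\mathbb P^1,\mathcal O(3\alpha-k)).
$$
If $3\alpha<k$, the second summand vanishes. Then the divisor of $s^3$, and hence that of $s$, is $\tau$-invariant. It follows that $M\cong\tau^*M\cong M^{-1}$. Since $M^3$ is trivial, so is $M$, which contradicts Lemma 3.2. Thus, $\frac13k\le\alpha\le\frac12k$, and
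$$
\alpha\beta=\alpha(k-\alpha)\ge\tfrac29k^2 .
$$

It remains to show that $w\ge3\alpha\beta$. Fix an integer $m\ge k$. Since $h$ is nef and $D\cdot h=0$, one has $h^0(\pm D+jh)=0$ for all $j<0$. The exact sequences
$$
0\to\mathcal O_X(D+(j-1)h)\to\mathcal O_X(D+jh)\to M(j)\to0,\qquad 0\le j\le m,
$$
then give
$$
h^0(D+mh)\le\sum_{j=0}^m h^0(M(j))=\binom{m-\alpha+2}2+\binom{m-\beta+2}2 .
$$
The right-hand side equals
$$
m(m-k+3)+2+\tfrac12(\alpha^2+\beta^2-3k).
$$
On the other hand, $h^2(D+mh)=h^0((k-3-m)h-D)=0$. Hence, by the Riemann–Roch theorem,
$$
h^0(D+mh)\ge\chi(D+mh)=m(m-k+3)+2+\tfrac12(k^2-3k)-\tfrac13w .
$$
Comparing the two estimates, we obtain $\frac13w\ge\frac12(k^2-\alpha^2-\beta^2)=\alpha\beta$. ∎

Recall the Griesmer bound [vL, §5.2]: a ternary linear code of dimension $\ell$ and minimal weight $w$ has length at least $\sum_{j=0}^{\ell-1}\lceil w/3^j\rceil$. Applying it to the code $\mathcal C_+$, which has length $c_+$, we obtain the following.

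**3.5. Corollary.** *If $\ell_+=2$, then $c_+\ge\frac89k^2$. If $\ell_+\ge3$, then $c_+\ge\frac{26}{27}k^2+\ell_+-3$.* ∎

## 4. Proof of Theorems 1.2 and 1.5

**4.1. Proof of Theorem 1.5.** In Proposition 2.5(1), estimate $r_+$ by means of (3) and $r_-$ by means of (2). This gives
$$
2(c_+-\ell_+)+(c_-+p)\le r_++r_-\le b-1-c-n. \tag{4.2}
$$
Substituting the values of $b$ and $p$, we arrive at
$$
c_+-2\ell_+\le\tfrac12(7k^2-9k+4)-(2c+n). \tag{4.3}
$$
By Corollary 3.3, one has $\ell_+\le k-1$. Hence,
$$
3c_++2c_-+n=c_++2c+n\le\tfrac12(7k^2-5k)=\tfrac18(7d^2-10d).\qquad∎
$$

**4.4. Proof of Theorem 1.2.** Assume that the statement fails, *i.e.*, that $3c+n\ge b+2$. Proposition 2.5(1) and (3) imply
$$
3c+n\le b-1+2(\ell_++\ell_-).
$$
Therefore, $\ell_++\ell_-\ge2$.

If $\ell_+=\ell_-=1$, the last inequality gives $3c\le4k^2-6k+7<4k^2$. However, Lemma 3.4 gives $c_\pm\ge\frac23k^2$, so that $3c\ge4k^2$. This is a contradiction. Thus, replacing $f$ with $-f$ if necessary, we can assume that $\ell_+\ge2$. By Corollary 3.3, one then has $k\ge\ell_++1\ge3$.

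Since $2c+n\ge\frac23(3c+n)\ge\frac23(b+2)$, inequality (4.3) yields
$$
c_+-2\ell_+\le\tfrac56k^2-\tfrac12k-2. \tag{4.5}
$$

**4.6. The case $\ell_+\ge3$.** In this case, $k\ge4$. Corollaries 3.5 and 3.3 give
$$
c_+-2\ell_+\ge\tfrac{26}{27}k^2-\ell_+-3\ge\tfrac{26}{27}k^2-k-2 .
$$
Together with (4.5), this implies $\frac7{54}k^2\le\frac12k$, *i.e.*, $k\le\frac{27}7<4$. This is a contradiction.

**4.7. The case $\ell_+=2$.** Corollary 3.5 and (4.5) give
$$
\tfrac89k^2-4\le c_+-4\le\tfrac56k^2-\tfrac12k-2 ,
$$
so that $(k+12)(k-3)\le0$. Hence, $k=3$ and $c_+=8$. Then $X$ is a $K3$-surface, $b=22$, and $p=1$. Inequality (4.3) becomes $2c+n\le16$, so $c=8$ and $c_-=n=0$. Both ends of (4.2) equal $13$. Hence, $r_+=12$ and $r_-=1$. We compute $\det\Lambda_+$ modulo $3$ in two ways.

On the one hand, by the proof of Proposition 2.5(3), the nondegenerate space $\Lambda_+/3\Lambda_+$ of dimension $12$ contains a totally isotropic subspace of dimension $c_+-\ell_+=6$. It is therefore the orthogonal sum of six hyperbolic planes, and
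$$
\det\Lambda_+\equiv(-1)^6=1\pmod3 .
$$

On the other hand, the $\tau_*$-invariant part of $L$ has rank $22-13=9$. It is thus spanned over $\mathbb Q$ by $h$ and the eight classes $a_i+b_i$, on all of which $\sigma_*$ acts as $-1$. Consequently, $\Lambda_+$ is the whole invariant sublattice of the involution $\sigma_*$ of the unimodular lattice $L$. In particular, $\Lambda_+^*/\Lambda_+\cong(\mathbb Z/2)^a$ for some $a$, see [N].

The integer $a$ is the dimension of the radical of the form on $\Lambda_+/2\Lambda_+$. This form is alternating, because $L$ is even. Hence, $12-a$ is even, and so is $a$. By Lemma 2.2, the inertia indices of $\Lambda_+$ are $(1,11)$. Therefore,
$$
\det\Lambda_+=-2^a\equiv-1\pmod3 .
$$
This contradiction completes the proof of Theorem 1.2. ∎

## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

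[BR] W. Barth, S. Rams, *Cusps and codes*, Math. Nachr. **280** (2007), 50–59.

[CPS] A. Calabri, D. Paccagnan, E. Stagnaro, *Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin*, Ann. Mat. Pura Appl. **193** (2014), 909–921.

[D] A. Degtyarev, *Towards the generalized Shapiro and Shapiro conjecture*, arXiv preprint, 2008.

[DE] A. Degtyarev, T. Ekedahl, I. Itenberg, B. Shapiro, M. Shapiro, *On total reality of meromorphic functions*, Ann. Inst. Fourier **57** (2007), 2015–2030.

[GS] G.-M. Greuel, E. Shustin, *Plane algebraic curves with prescribed singularities*, in: Handbook of Geometry and Topology of Singularities II, Springer, 2021; arXiv:2008.02640.

[H] A. Hirano, *Construction of plane curves with cusps*, Saitama Math. J. **10** (1992), 21–24.

[IS] I. Itenberg, E. Shustin, *Real algebraic curves with real cusps*, Amer. Math. Soc. Transl. (2) **173** (1996), 97–109.

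[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progr. Math. **42**, Birkhäuser, 1983.

[La] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. (3) **86** (2003), 358–396.

[vL] J. H. van Lint, *Introduction to coding theory*, 3rd ed., Springer, 1999.

[M] R. Miranda, *Triple covers in algebraic geometry*, Amer. J. Math. **107** (1985), 1123–1158.

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their geometric applications*, Izv. Akad. Nauk SSSR Ser. Mat. **43** (1979), 111–177.
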